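\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Unique continuation for the $b$-family]
{Unique continuation and propagation speed for the $b$-family
beyond the range $0\le b\le 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a periodic strong solution of the $b$-family of equations
which vanishes on an open set of space-time is zero, whatever the value of
$b$. On the line we reach the same conclusion for $b\ge -1$, and we show for
every $b$ that a nonzero solution can have compact support only at isolated
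times. Compact support at two different times forces every such solution to
vanish if and only if $-1\le b\le 3$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the $b$-family of equations
\begin{equation}\label{bfam}
\p_tu-\p_t\p_x^2u+(b+1)u\p_xu=b\,\p_xu\,\p_x^2u+u\p_x^3u,\qquad b\in\rr,
\end{equation}
for a real function $u$ on the line $\rr$ or on the circle $\tor$.
It contains the Camassa-Holm equation \cite{CH} for $b=2$ and the
Degasperis-Procesi equation \cite{DP} for $b=3$. Holm and Staley \cite{HS}
studied the whole family as a model for the balance between transport and
stretching in a fluid. They observed that the dynamics depends strongly on
$b$, with peakons dominating for $b>1$, ramps and cliffs for $-1<b<1$, and
stationary ``leftons'' for $b<-1$.

The Cauchy problem for \eqref{bfam} is locally well-posed in $H^s$, $s>3/2$,
for every $b$, and its solutions may break down in finite time; see
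\cite{EY}, \cite{I} and the references given there. By a strong solution we
mean a function $u\in C([0,T]:H^s)$, $s>3/2$, which satisfies \eqref{bfam}
in the nonlocal form
\begin{equation}\label{eq}
\p_tu+u\p_xu+\p_xP=0,\qquad P=G*F,\qquad
F=\frac b2u^2+\frac{3-b}2(\p_xu)^2,
\end{equation}
where $G(x)=\frac12e^{-|x|}$. Periodic functions are regarded as bounded
functions on $\rr$, so \eqref{eq} covers both settings.

We ask whether a nonzero solution can remain at rest in some region for a
period of time. For $b=2$, Constantin \cite{Co} showed that compact support
cannot persist, and Himonas, Misio\l ek, Ponce and Zhou \cite{HMPZ} proved
that a solution with sufficiently fast exponential decay at two times is
zero. For extensions to other members of the family see \cite{He}, \cite{Z}
and \cite{CG}. Linares and Ponce \cite{LP1} proved, for $0\le b\le3$, on the
line and on the circle, that a solution which vanishes on an open subset of
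space-time is zero. Variants and refinements in this range can be found in
\cite{F}, \cite{HLP} and in the survey \cite{LP2}.

These arguments use the inequality $F\ge0$, which holds for all $u$ only when
$0\le b\le 3$. As far as we know, the problem has remained open for all other
values of $b$, even for solutions supported in a fixed compact interval. Our
first result solves it completely on the circle, and on the line for
$b\ge-1$. It is enough to observe the solution at a single point.

\begin{theorem}\label{T1}
Let $s>3/2$ and let $u\in C([0,T]:H^s)$ be a strong solution of \eqref{eq} on
$\tor$ or on $\rr$. Suppose that for some point $x_0$ and some nonempty open
interval $J\subset[0,T]$
\begin{equation}\label{obs}
u(x_0,t)=\p_xu(x_0,t)=0,\qquad t\in J.
\end{equation}
Then $u\equiv0$ in each of the following cases:

{\rm(a)} $u$ is periodic and $b$ is any real number;

{\rm(b)} $u$ is a solution on the line and $b\ge-1$;

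{\rm(c)} $u$ is a solution on the line, $b<-1$, and the maximal extension of
$u$ does not become unbounded in finite time, in either time direction.

Moreover, on the line and for every $b\in\rr$, if \eqref{obs} holds at two
points $x_0<x_1$, then $u=0$ on $[x_0,x_1]\times[0,T]$.
\end{theorem}

\underline{Remarks} (i) Condition \eqref{obs} is satisfied if $u$ vanishes on
a nonempty open set of space-time. The condition on $\p_xu$ cannot be
dropped, since odd data give odd solutions.

(ii) We do not know whether the boundedness assumption in (c) can be removed.
This is the only case in which our answer is incomplete. We also note that
the theorem of \cite{LP1} allows Lipschitz solutions such as peakons, whereas
for $b\notin[-1,3]$ our proof uses the H\"older continuity of $\p_xu$.

(iii) For $-1\le b\le3$ the proof is short, because a weighted Hardy
inequality can replace the sign of $F$. The main work is in the ranges $b>3$
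and $b<-1$, where the relevant weighted integral of $F$ is indefinite.

\vskip 0.3cm

In those ranges we use analyticity in time to extend \eqref{obs} to the whole
life-span, and then cut the solution at $x_0$. These two steps follow the work
of Rosier and Zhang \cite{RZ} on the Benjamin-Bona-Mahony equation. For that
equation Capistrano-Filho, Gonzalez Martinez and Nascimento \cite{CGN}
recently handled a flux of indefinite sign, also with observation at one
point, by following an exponentially weighted monotone quantity to
$t=\pm\infty$. We use a different monotone quantity in the same way.
The obstacle for \eqref{eq} is that solutions need not be global, and no
conserved energy is available.

To state the result which removes this obstacle, let $\cC^0$ be the space of
bounded, uniformly continuous functions on $\rr$, and let
$\cC^1=\{f\in\cC^0: f'\in\cC^0\}$, with the supremum norms. A \emph{solution}
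on a time interval $I$ will be a function
$u\in C(I:\cC^1)\cap C^1(I:\cC^0)$ satisfying \eqref{eq}. Strong solutions
belong to this class by the Sobolev embedding, and maximal extensions are
taken in this class (see Lemma \ref{L1}).

\begin{theorem}\label{T2}
Let $b\notin[-1,3]$ and $0<T<\infty$. Let $u$ be a solution on $[0,T)$ such
that $u(x,t)=0$ for $x\le0$ and $0\le t<T$. Suppose that $u_0=u(\cdot,0)$ has
a H\"older continuous derivative and that $u_0(x),u_0'(x)\to0$ as
$x\to+\infty$. Assume one of the following:

{\rm(a)} there is $L>0$ such that $u(x,t)=0$ for $x\ge L$ and $0\le t<T$;

{\rm(b)} $b>3$;

{\rm(c)} $u$ is bounded on $\rr\times[0,T)$.

Then
\begin{equation}\label{nobreak}
\sup_{0\le t<T}\big(\|u(t)\|_\infty+\|\p_xu(t)\|_\infty\big)<\infty.
\end{equation}
\end{theorem}

Theorem \ref{T2} is an intermediate step: we shall see that a nonzero solution
vanishing for $x\le0$ has to break down in at least one time direction. The
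bound on $u$ comes from a maximum principle for $\p_xu-\int_0^xu$. The bound
on $\p_xu$ comes from an identity imposed by \eqref{obs}, together with all
its time derivatives.

As a consequence of Theorem \ref{T1}, every equation of the family has
infinite propagation speed.

\begin{theorem}\label{T3}
Let $b\in\rr$, $s>3/2$, and let $u\in C([0,T]:H^s(\rr))$ be a nonzero strong
solution of \eqref{eq}. Then $u(\cdot,t)$ has compact support for at most
finitely many $t\in[0,T]$. If $b\ge-1$, then $u(\cdot,t)$ vanishes on a
half-line for at most finitely many $t\in[0,T]$.
\end{theorem}

For $b=2$ there is at most one time of compact support \cite{HMPZ}. Our last
result determines the values of $b$ for which this remains true. It shows
that for $b\notin[-1,3]$ Theorem \ref{T1} has no counterpart involving only
two times.

\begin{theorem}\label{T4}
Let $s>3/2$ and $T>0$.

{\rm(a)} Let $-1\le b\le3$. If $u\in C([0,T]:H^s(\rr))$ is a strong solution
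of \eqref{eq}, and both $u(x,0)$ and $u(x,T)$ vanish for all large positive
$x$, then $u\equiv0$.

{\rm(b)} Let $b\notin[-1,3]$. There is a nonzero strong solution
$u\in C([0,T]:H^s(\rr))$ of \eqref{eq} such that
$u(\cdot,0)\in C_0^\infty(\rr)$ and $u(\cdot,T)$ has compact support.
\end{theorem}

\section{Proof of the results}

Throughout we write
\[
v=\p_xu,\qquad \gamma=\frac{b-1}2,\qquad W=\frac b2u^2-P.
\]
Note that $b\notin[-1,3]$ means $|\gamma|>1$. Equation \eqref{eq} is invariant
under translations and under the maps $u\mapsto-u(-x,t)$,
$u\mapsto-u(x,-t)$ and $u\mapsto\mu u(x,\mu t)$, $\mu>0$. The flow $q$ of a
solution is defined by
\[
\p_tq(\xi,t)=u(q(\xi,t),t),\qquad q(\xi,0)=\xi.
\]
For a function $g(x,t)$ we put $(g\circ q)(\xi,t)=g(q(\xi,t),t)$, and we define
the material derivative $Dg$ by $(Dg)\circ q=\p_t(g\circ q)$.

The first lemma is a $\cC^1$ version of the familiar description of the
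equation as an ODE for its flow; see \cite{Mi}, and \cite{I} for analyticity in
$H^s$.

\begin{lemma}\label{L1}
For $u_0\in\cC^1$ there is a unique maximal solution with $u(\cdot,0)=u_0$,
defined on an open interval $(T_-,T_+)$. The map
$t\mapsto q(\cdot,t)-\mathrm{id}\in\cC^1$ is real analytic, and
\begin{equation}\label{Dv}
Du=-\p_xP,\qquad Dv=-\gamma v^2+W.
\end{equation}
If $T_\pm$ is finite, then $\|u(t)\|_{\cC^1}$ is unbounded as $t\to T_\pm$.
\end{lemma}

\begin{proof}
Set $z=q-\mathrm{id}$, $U=u\circ q$ and
\[
f=(F\circ q)\,q_\xi=\frac b2U^2q_\xi+\frac{3-b}2\,\frac{U_\xi^2}{q_\xi}.
\]
Then $P\circ q=\cP_++\cP_-$ and $(\p_xP)\circ q=\cP_+-\cP_-$, where
\begin{equation}\label{Ppm}
\begin{split}
\cP_+(\xi)&=\frac12\int_\xi^\infty e^{q(\xi)-q(\eta)}f(\eta)\,d\eta,\\
\cP_-(\xi)&=\frac12\int_{-\infty}^\xi e^{q(\eta)-q(\xi)}f(\eta)\,d\eta.
\end{split}
\end{equation}
Hence \eqref{eq} is equivalent, through $u=U\circ q^{-1}$, to the system
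\[
\p_tz=U,\qquad \p_tU=\cP_--\cP_+.
\]
We have $\cP_\pm=e^{\pm z}\,G_\pm*(e^{\mp z}f)$ with
$G_\pm=G\,\mathbf 1_{\{\pm x<0\}}$, and convolution with $G_\pm$ is bounded from
$\cC^0$ to $\cC^1$. Both spaces are Banach algebras. The right side of the
system is therefore analytic on the open subset $\{\inf(1+z_\xi)>0\}$ of
$\cC^1\times\cC^1$, which gives existence, uniqueness and analyticity.

The right side is also bounded on sets where $\|z\|_{\cC^1}$, $\|U\|_{\cC^1}$
and $\|1/q_\xi\|_\infty$ are bounded. Since
$q_\xi=\exp\int_0^tv\circ q\,d\tau$, a bound for $\|u\|_{\cC^1}$ on a finite
time interval keeps $(z,U)$ in such a set, and the solution can be continued.

Finally, $v\circ q=U_\xi/q_\xi$ and $\p_x^2P=P-F$ give $Dv=F-P-v^2$, which is
\eqref{Dv}.
\end{proof}

\begin{lemma}\label{L2}
Let $u$ be a maximal solution with $u(x_0,t)=v(x_0,t)=0$ for $t$ in a nonempty
open interval. Then
\begin{equation}\label{cauchy}
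u=v=P=\p_xP=0\quad\text{at }(x_0,t),\qquad T_-<t<T_+,
\end{equation}
and $u\mathbf 1_{\{x>x_0\}}$ and $u\mathbf 1_{\{x<x_0\}}$ are solutions on
$(T_-,T_+)$.
\end{lemma}

\begin{proof}
Place the origin of time in the given interval. On that interval
$q(x_0,t)=x_0$ and $U(x_0,t)=U_\xi(x_0,t)=0$. By analyticity this holds on
$(T_-,T_+)$, and \eqref{cauchy} follows from \eqref{Dv}. The vanishing of
$P\pm\p_xP$ at $x_0$ reads
\begin{equation}\label{moments}
\int_{x_0}^\infty e^{-y}F(y,t)\,dy=\int_{-\infty}^{x_0}e^{y}F(y,t)\,dy=0.
\end{equation}
Thus $G*(F\mathbf 1_{\{x>x_0\}})$ vanishes for $x\le x_0$, and
$G*(F\mathbf 1_{\{x<x_0\}})$ vanishes for $x\ge x_0$. These two functions
therefore equal $P\mathbf 1_{\{x>x_0\}}$ and $P\mathbf 1_{\{x<x_0\}}$. By
\eqref{cauchy} the truncations of $u$ have the required regularity, so they
are solutions.
\end{proof}

In particular, if a solution vanishes on a fixed half-line during an interval
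of time, so does its maximal extension at all times.

We now deduce Theorem \ref{T1} from Theorem \ref{T2}, whose proof is given
later.

\begin{proof}[Proof of Theorem \ref{T1}]
Consider first a solution $u$ which vanishes for $x\le0$. For $\lambda>0$ let
\[
\Lambda_\lambda=\int_0^\infty e^{-\lambda x}u\,dx,\qquad
A_\lambda=\int_0^\infty e^{-\lambda x}u^2\,dx,
\]
\[
\Delta_\lambda=\int_0^\infty e^{-\lambda x}\Big(v-\frac\lambda2u\Big)^2dx
=\int_0^\infty e^{-\lambda x}v^2\,dx-\frac{\lambda^2}4A_\lambda .
\]
By \eqref{cauchy} there are no boundary terms when we integrate by parts in
\eqref{eq} and in $P-\p_x^2P=F$. This gives
\begin{gather*}
\Lambda_\lambda'=-\lambda\int_0^\infty e^{-\lambda x}
\Big(\frac{u^2}2+P\Big)dx,\\
(1-\lambda^2)\int_0^\infty e^{-\lambda x}P\,dx=\int_0^\infty e^{-\lambda x}F\,dx.
\end{gather*}
Eliminating $P$ we obtain
\begin{equation}\label{laplace}
\frac{2(\lambda^2-1)}\lambda\,\Lambda_\lambda'
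=(3-b)\Delta_\lambda+(b+1)\Big(1-\frac{\lambda^2}4\Big)A_\lambda .
\end{equation}

Let $-1\le b\le3$ and take $\lambda=1$. The left side of \eqref{laplace} is
zero and both terms on the right are nonnegative. If $b>-1$, then $A_1=0$.
If $b=-1$, then $\p_xu=u/2$ for $x>0$, with $u(0,t)=0$. In both cases
$u\equiv0$.

Let $b\notin[-1,3]$ and take $\lambda=4$. Now
\[
\frac{15}2\Lambda_4'=(3-b)\Delta_4-3(b+1)A_4,
\]
and the two coefficients on the right have the sign of $-\gamma$. Since
$\Lambda_4^2\le A_4/4$, it follows that
\begin{equation}\label{riccati}
-(\sgn\gamma)\,\Lambda_4'\ge\frac25|b+1|\,A_4\ge\frac85|b+1|\,\Lambda_4^2 .
\end{equation}
A function which satisfies this Riccati inequality and is nonzero at some time
becomes infinite in finite time, either forward or backward. So if $u$ is
defined for all $t\in\rr$, then $\Lambda_4\equiv0$, and \eqref{riccati} gives
$A_4\equiv0$. We have proved that
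\begin{equation}\label{liouville}
\begin{gathered}
\text{a solution vanishing for $x\le0$ is zero}\\
\text{if $-1\le b\le3$, or if it is defined for all $t\in\rr$.}
\end{gathered}
\end{equation}

Now let $u$ be as in the theorem. We may assume that $x_0=0$ and place the
origin of time in $J$. By Lemma \ref{L2},
\[
u_1(x,t)=u(x,t)\mathbf 1_{\{x>0\}},\qquad
u_2(x,t)=-u(-x,t)\mathbf 1_{\{x>0\}}
\]
are solutions on the maximal interval $(T_-,T_+)$ of $u$. If $-1\le b\le3$,
they are zero by \eqref{liouville}, and all the assertions follow. Suppose
from now on that $b\notin[-1,3]$. The derivatives of $u_1$ and $u_2$ at $t=0$
are H\"older continuous, because $s>3/2$ and $v(0,0)=0$. On the line these
data and their derivatives also tend to zero at infinity.

Assume that \eqref{obs} holds also at a point $L>0$. A second application of
Lemma \ref{L2} shows that $u\mathbf 1_{[0,L]}$ is a solution, and that its
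maximal extension vanishes outside $[0,L]$. By Theorem \ref{T2}(a), time
reversal and Lemma \ref{L1}, this extension is defined for all $t\in\rr$.
By \eqref{liouville} it is zero. This proves the last assertion of the
theorem. Taking $L$ to be the period, we also obtain (a).

If $u$ is a solution on the line and $b>3$, then Theorem \ref{T2}(b) shows in
the same way that $u_1$ and $u_2$ extend to all $t\in\rr$. Hence they are
zero, which proves (b).

In case (c), suppose that $T_+<\infty$. Theorem \ref{T2}(c), applied to $u_1$
and $u_2$, bounds $\|u(t)\|_{\cC^1}$ on $[0,T_+)$, in contradiction with Lemma
\ref{L1}. Thus $T_+=\infty$, and likewise $T_-=-\infty$. Once more
\eqref{liouville} gives $u_1\equiv u_2\equiv0$.
\end{proof}

The remaining proofs require some control of a solution to the right of a
given trajectory. We set $u^+=\max(u,0)$ and
\[
B=u+v,\qquad \beta(\xi,t)=\sup_{x\ge q(\xi,t)}|B(x,t)|.
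\]
Solving $\p_xu+u=B$ for $u$, we find
\begin{equation}\label{tail}
|u(y,t)-e^{x-y}u(x,t)|\le\beta(\xi,t),\qquad y\ge x\ge q(\xi,t).
\end{equation}

\begin{lemma}\label{L3}
Let $u$ be a solution. For each $\xi$ the function $\beta(\xi,\cdot)$ is
locally Lipschitz, and for almost every $t$
\begin{equation}\label{beta1}
\p_t\beta\le C\big(\|u(t)\|_\infty+\beta\big)\beta,
\end{equation}
where $C$ depends only on $b$. If $b\ge2$, then also
\begin{equation}\label{beta2}
\p_t\beta\le C\big(u^+(q(\xi,t),t)+\beta\big)\beta .
\end{equation}
\end{lemma}

\begin{proof}
Substituting $v=B-u$ in $F$ we get
\[
F=\frac12(u^2-2uv)+(b-2)uB+\frac{3-b}2B^2 .
\]
Moreover,
\[
(P+\p_xP)(x)=\int_x^\infty e^{x-y}F\,dy,\qquad
\int_x^\infty e^{x-y}(u^2-2uv)\,dy=u^2(x).
\]
Hence \eqref{Dv} yields
\begin{equation}\label{DB}
DB=(b-1)uB-\gamma B^2
-\int_x^\infty e^{x-y}\Big((b-2)uB+\frac{3-b}2B^2\Big)dy .
\end{equation}
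The map $t\mapsto B\circ q\in\cC^0$ is continuously differentiable, so
$\beta(\xi,\cdot)$ is locally Lipschitz, and \eqref{beta1} follows from
\eqref{DB}.

Let $b\ge2$. By \eqref{tail} and \eqref{DB}, for $x\ge q(\xi,t)$,
\[
DB(x)=u(x)\Big[(b-1)B(x)-(b-2)\int_x^\infty e^{2(x-y)}B(y)\,dy\Big]+O(\beta^2).
\]
The integral is at most $\beta/2$ in absolute value. At points where
$|B(x)|\ge\beta/2>0$, the bracket therefore has the sign of $B(x)$, and its
absolute value is at most $2b\beta$. At such points
\[
(\sgn B)\,DB\le C\big(u^+(x)+\beta\big)\beta
\le C\big(u^+(q(\xi,t),t)+2\beta\big)\beta,
\]
again by \eqref{tail}. The points where $|B|<\beta/2$ do not affect the
derivative of the supremum, and $DB=0$ for $x\ge q(\xi,t)$ if $\beta=0$. This
proves \eqref{beta2}.
\end{proof}

Suppose that $u(x,0)=0$ for $x\ge a$. Then \eqref{beta1} and time reversal show
that $\beta(a,t)=0$ for all $t$. Consequently,
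\begin{equation}\label{exact}
u(x,t)=c(t)e^{-x}\quad\text{for }x\ge q(a,t),\qquad
c(t)=e^{q(a,t)}U(a,t),
\end{equation}
and $c$ is real analytic on $(T_-,T_+)$ by Lemma \ref{L1}.

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that $u(\cdot,t)$ vanishes on a right half-line for infinitely many
$t\in[0,T]$, and take one of these times as the origin. The function $c$ in
\eqref{exact} then has infinitely many zeros in a compact subset of
$(T_-,T_+)$, so it is identically zero. Hence $q(a,t)=a$, and $u(x,t)=0$ for
$x\ge a$ and all $t$. Left half-lines are treated by reflection.

If $b\ge-1$, Theorem \ref{T1}(b) now gives $u\equiv0$. For arbitrary $b$, if
$u(\cdot,t)$ has compact support for infinitely many $t\in[0,T]$, then $u$
vanishes outside a fixed interval at all times. The last assertion of Theorem
\ref{T1} then gives $u\equiv0$.
\end{proof}

We turn to Theorem \ref{T2}. Let $u$ be a solution on $[0,T)$ which vanishes
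for $x\le0$, let $|\gamma|>1$, and define
\[
w(x,t)=\int_0^xu(y,t)\,dy,\qquad N=v-w,\qquad \sigma=\sgn\gamma .
\]
By \eqref{eq} and \eqref{cauchy} we have $\p_tw=-\frac12u^2-P$, that is,
$Dw=\frac12u^2-P$. The nonlocal term cancels when this is subtracted from the
equation for $v$ in \eqref{Dv}:
\begin{equation}\label{DN}
DN=\gamma(u^2-v^2)=\gamma B(2u-B).
\end{equation}
This identity leads to the following maximum principle.

\begin{lemma}\label{L4}
Let $0<t_1<T$, let $\ell:[0,t_1]\to(0,\infty)$ be continuous, and put
$X(t)=q(\ell(t),t)$. Suppose that for some constant $K$
\begin{gather*}
|N(x,0)|\le K\quad\text{for }0\le x\le X(0),\\
|N(X(t),t)|+|B(X(t),t)|\le K\quad\text{for }0\le t\le t_1.
\end{gather*}
Then
\begin{equation}\label{harnack}
|u|\le K+\sigma w\le Ke^x,\qquad 0\le x\le X(t),\quad 0\le t\le t_1 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$. We have $N=\p_x^2w-w$ and $N-B=-u-w$, and $w=0$ for $x\le0$. Hence,
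for $x\le X=X(t)$,
\begin{align*}
(u-w)(x)&=\int_{-\infty}^xe^{y-x}N(y)\,dy,\\
(-u-w)(x)&=\int_x^Xe^{x-y}N(y)\,dy+e^{x-X}(N-B)(X).
\end{align*}
In each formula the weights are positive and have total mass one. So for any
$K'\ge K$,
\begin{equation}\label{implication}
\sigma N\le K'\ \text{ on }(-\infty,X]\quad\Longrightarrow\quad
|u|\le K'+\sigma w\ \text{ on }(-\infty,X].
\end{equation}
If in this situation $\sigma N=K'$ at some point, then at that point
$\sigma v=K'+\sigma w\ge|u|$, and \eqref{DN} gives $\sigma DN\le0$.

For $\varepsilon>0$ consider
\[
\Phi(\xi,t)=\sigma N(q(\xi,t),t)-K-\varepsilon(1+t)
\]
on the compact set $0\le\xi\le\ell(t)$, $0\le t\le t_1$. It is negative for
$t=0$, for $\xi=0$ and for $\xi=\ell(t)$. If it had a zero, there would be a
first time $t_*>0$ with $\Phi(\xi_*,t_*)=0$ for some
$\xi_*\in(0,\ell(t_*))$, and then $\p_t\Phi(\xi_*,t_*)\ge0$. The previous
paragraph, with $K'=K+\varepsilon(1+t_*)$, gives instead
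$\p_t\Phi(\xi_*,t_*)\le-\varepsilon$. Thus $\Phi<0$.

Letting $\varepsilon\to0$ we get $\sigma N\le K$ for $x\le X(t)$, and
\eqref{implication} gives the first inequality in \eqref{harnack}. It says
that $Z=K+\sigma w$ satisfies $|\p_xZ|\le Z$. Since $Z(0,t)=K$, the second
inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We first reduce cases (a) and (b) to case (c), and then estimate $v$.

\medskip
\noindent\emph{Step 1. The solution is bounded in case {\rm(a)}.}
Take $\ell(t)=X(t)=L$. We have $B(L,t)=0$, and $N(L,t)$ is constant by
\eqref{DN}. Lemma \ref{L4} applies with $K=\max_{[0,L]}|N(\cdot,0)|$ and gives
$|u|\le Ke^L$.

\medskip
\noindent\emph{Step 2. The solution is bounded in case {\rm(b)}.}
Here $\sigma=1$. We shall apply Lemma \ref{L4} with a boundary that moves to
the right faster than any disturbance. For $R\ge1$ put
\[
\ell(t)=R\Big(1+\frac tT\Big),\qquad
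\varepsilon=\beta(R,0)+\frac1R\max_{0\le x\le2R}|N(x,0)|.
\]
Since $u_0$ and $u_0'$ tend to zero at $+\infty$, we have $\varepsilon\to0$ as
$R\to\infty$. In this step the constants $C$ depend only on $b$ and $T$, and
$R$ is fixed so large that $\varepsilon$ is small in terms of them. The
function
\[
h(t)=\sup_{\xi\ge\ell(t)}\int_0^tu^+(q(\xi,\tau),\tau)\,d\tau
\]
is continuous on $[0,T)$ and $h(0)=0$. We claim that if $h\le1$ on $[0,t_1]$,
then $h\le1/2$ on $[0,t_1]$.

Let $\Sigma=\{(\xi,t):0\le t\le t_1,\ \xi\ge\ell(t)\}$. If
$(\xi,t)\in\Sigma$, then $(\xi,\tau)\in\Sigma$ for $0\le\tau\le t$. By
\eqref{beta2}, $\beta(\xi,t)\le\varepsilon e^{C(1+T)}$ as long as
$\beta(\xi,\cdot)\le1$. Since $\varepsilon$ is small, we conclude that on
$\Sigma$
\begin{equation}\label{fresh}
\beta\le C\varepsilon,\qquad
q_\xi=\exp\int_0^t(B-u)\circ q\,d\tau\ge e^{-2}.
\end{equation}
Trajectories cannot cross $x=0$, so for $(\xi,t)\in\Sigma$
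\[
\int_0^t|u\circ q|\,d\tau=2\int_0^tu^+\circ q\,d\tau-\big(q(\xi,t)-\xi\big)
\le2+\xi .
\]
We integrate \eqref{DN} in time, keeping $\xi=\ell(t)\le2R$ fixed. With
$X(t)=q(\ell(t),t)$, the last two estimates give
\[
|N(X(t),t)|+|B(X(t),t)|\le C\varepsilon R .
\]
Therefore Lemma \ref{L4} applies with $K=C\varepsilon R$. At $x=X(t)$ it yields
$u\le K+w=K+B-N-u$, whence
\begin{equation}\label{speed}
u(X(t),t)\le K .
\end{equation}
For $(\xi,t)\in\Sigma$ and $0\le\tau\le t$ we get from \eqref{fresh}
\[
q(\xi,\tau)-X(\tau)\ge e^{-2}\big(\xi-\ell(\tau)\big)\ge\frac{R(t-\tau)}{e^2T}.
\]
Combining this with \eqref{tail}, \eqref{fresh} and \eqref{speed}, we obtain
\[
u^+(q(\xi,\tau),\tau)\le K\exp\Big(-\frac{R(t-\tau)}{e^2T}\Big)+C\varepsilon .
\]
Hence $h(t)\le e^2TK/R+C\varepsilon T\le C\varepsilon\le1/2$, as claimed.

By continuity, $h\le1$ on all of $[0,T)$, and the estimates above hold for
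every $t<T$. In particular $X(t)\le2R+1$. By \eqref{harnack},
$|u|\le Ke^{2R+1}$ for $x\le X(t)$. By \eqref{tail} and \eqref{fresh},
$|u|\le Ke^{2R+1}+C\varepsilon$ for $x\ge X(t)$. So $u$ is bounded.

\medskip
\noindent\emph{Step 3. First estimates for $v$.}
From now on $u$ is bounded on $\rr\times[0,T)$. Constants may depend on the
solution, but not on $t\in[0,T)$. By \eqref{beta1} and the decay of the data,
we can fix $R\ge1$ such that $\beta(R,t)\le1$ for all $t<T$. Let
$Y=R+T\sup|u|$, so that $q(R,t)\le Y$. Then
\begin{equation}\label{outside}
|v(x,t)|\le C\quad\text{for }x\ge q(R,t),
\text{ and in particular for }x\notin[0,Y].
\end{equation}
The first identity in \eqref{moments} reads
\begin{equation}\label{constraint}
(3-b)\int_0^\infty e^{-x}v^2\,dx=-b\int_0^\infty e^{-x}u^2\,dx .
\end{equation}
As $b\ne3$, it shows that $v$ is bounded in $L^2(0,Y)$. Together with
\eqref{outside}, this implies that $P$, $\p_xP$ and $W$ are bounded. By
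\eqref{Dv} we have $D(\gamma v)\le\gamma W$, and so
\begin{equation}\label{oneside}
\sigma v\le C .
\end{equation}

\medskip
\noindent\emph{Step 4. For every integer $k\ge2$,}
\begin{equation}\label{Lk}
\sup_{0\le t<T}\int_0^Y|v|^k\,dx<\infty .
\end{equation}
Let $\cL g=Dg+vg$, so that
$\p_t^j\big((g\circ q)q_\xi\big)=\big((\cL^jg)\circ q\big)q_\xi$. By Lemma
\ref{L1}, all the time derivatives used below exist in $\cC^0$ for $t<T$, and
we may differentiate under the integral signs. From \eqref{Dv},
\[
\cL(v^n)=(1-n\gamma)v^{n+1}+nWv^{n-1}.
\]
An induction on $j$ then gives
\begin{equation}\label{LF}
\cL^jF=c_jv^{j+2}+\Pi_j,\qquad c_j=\frac{3-b}2\prod_{n=2}^{j+1}(1-n\gamma).
\end{equation}
Here $\Pi_j$ is a polynomial in $v$ of degree at most $j+1$, whose coefficients
are polynomials in $u$ and in $D^iP$, $D^i\p_xP$ with $0\le i<j$. Since
$|\gamma|>1$, none of the numbers $c_j$ is zero.

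We know \eqref{Lk} for $k=2$. Assume it for some $k\ge2$. We first check, by
induction on $j$, that
\begin{equation}\label{DjP}
D^jP\ \text{ and }\ D^j\p_xP\ \text{ are bounded for }0\le j\le k-2 .
\end{equation}
The case $j=0$ was obtained in Step 3. Suppose that \eqref{DjP} is known for
all orders less than $j$. Then the coefficients of $\Pi_0,\dots,\Pi_j$ are
bounded, and so are the functions $\p_t^iq=(D^{i-1}u)\circ q$,
$1\le i\le j+1$. Differentiating \eqref{Ppm} $j$ times and returning to the
variable $y=q(\eta,t)$, we find
\[
|D^jP(x)|+|D^j\p_xP(x)|\le C\int_{\rr}e^{-|x-y|}(1+|v(y)|)^{j+2}\,dy .
\]
For $j+2\le k$ the right side is bounded, by \eqref{Lk} and \eqref{outside}.
This proves \eqref{DjP}.

It follows that the coefficients of $\Pi_0,\dots,\Pi_{k-1}$ and the functions
$\p_t^iq$, $1\le i\le k$, are bounded. In Lagrangian variables
\eqref{constraint} says that $\int_0^\infty e^{-q}f\,d\eta=0$ for all $t$.
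We differentiate this identity $k-1$ times and use \eqref{LF} to get
\[
\Big|c_{k-1}\int_0^\infty e^{-x}v^{k+1}\,dx\Big|
\le C\int_0^\infty e^{-x}(1+|v|)^k\,dx\le C .
\]
By \eqref{oneside}, $|v|^{k+1}\le(-\sigma v)^{k+1}+C$. Hence \eqref{Lk} holds
with $k+1$ in place of $k$.

\medskip
\noindent\emph{Step 5. The function $v$ is bounded.}
We linearize the Riccati equation in \eqref{Dv} in the usual way, by setting
$\psi=q_\xi^{\,\gamma}>0$. Then $\p_t\psi=\gamma(v\circ q)\psi$ and
\begin{equation}\label{psi}
\p_t^2\psi=\gamma(W\circ q)\psi,\qquad \psi(\xi,0)=1,\qquad
\p_t\psi(\xi,0)=\gamma u_0'(\xi).
\end{equation}
Since $W$ is bounded, Gronwall's inequality, used in both time directions,
gives
\begin{equation}\label{twosided}
C^{-1}\le\psi+|\p_t\psi|\le C .
\end{equation}
The lower bound implies $\psi^{-1}\le C(1+|v\circ q|)$. For $p\ge1$ we have
$p+1/\gamma>0$, and so, by \eqref{Lk},
\begin{equation}\label{negpowers}
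\int_0^R\psi^{-p}\,d\xi=\int_0^R\psi^{-p-1/\gamma}q_\xi\,d\xi
\le C\int_0^Y(1+|v|)^{p+1/\gamma}dx\le C_p .
\end{equation}

Next, $q_\xi=\psi^{1/\gamma}\le\psi+\psi^{-1}$ is bounded in $L^2(0,R)$, so
$q(\cdot,t)$ is H\"older continuous of order $1/2$ on $[0,R]$. The same is true
of $W(\cdot,t)$ on $[0,Y]$, because $u$ and $\p_xP$ are bounded and $v$ is
bounded in $L^2(0,Y)$. Both estimates are uniform in $t$. Thus $W\circ q$ is
uniformly H\"older continuous of order $1/4$ in $\xi\in[0,R]$. Choose
$\delta\in(0,1/4]$ so that $u_0'$ is H\"older continuous of order $\delta$.
Then \eqref{psi} and Gronwall's inequality give
\[
|\psi(\xi,t)-\psi(\eta,t)|\le C|\xi-\eta|^\delta,\qquad \xi,\eta\in[0,R].
\]

Suppose that $\psi(\xi,t)=r\le1$ for some $\xi\in[0,R]$. Then
$\psi(\cdot,t)\le2r$ on a subinterval of $[0,R]$ of length at least
$r^{1/\delta}/C$. Taking $p=1+1/\delta$ in \eqref{negpowers}, we obtain
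$r^{-1}\le C$. So $\psi$ is bounded below on $[0,R]\times[0,T)$, and by
\eqref{twosided}
\[
|v\circ q|=\frac{|\p_t\psi|}{|\gamma|\psi}\le C
\]
on that set. Together with \eqref{outside}, this proves \eqref{nobreak}.
\end{proof}

Finally we prove Theorem \ref{T4}. As in \cite{HMPZ}, the argument is based on
the evolution of the coefficient of $e^{-x}$ in the tail of the solution.

\begin{proof}[Proof of Theorem \ref{T4}]
Suppose that $u(x,0)=0$ for $x\ge a$, so that \eqref{exact} holds with
$c(0)=0$. We multiply \eqref{eq} by $e^x$ and let $x\to+\infty$. After an
integration by parts this gives
\begin{equation}\label{cprime}
c'(t)=\frac12\int_{\rr}e^xF\,dx=Q(u(t)),
\end{equation}
where
\[
Q(\phi)=\frac{3-b}4\int_{\rr}e^x\Big(\phi'+\frac\phi2\Big)^2dx
+\frac{3(b+1)}{16}\int_{\rr}e^x\phi^2\,dx .
\]

(a) If $-1\le b\le3$, then $Q\ge0$. Since $c(0)=c(T)=0$, we get $Q(u(t))=0$ for
all $t\in[0,T]$. For $b>-1$ this forces $u=0$. For $b=-1$ it shows that
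$u(\cdot,t)$ is a multiple of $e^{-x/2}$, and $u=0$ because $u$ is bounded.

(b) For $\phi=e^{-x/2}g$ with $g\in C_0^\infty(\rr)$ we have
\[
Q(\phi)=\frac{3-b}4\|g'\|_2^2+\frac{3(b+1)}{16}\|g\|_2^2 .
\]
If $b\notin[-1,3]$, the two coefficients have opposite signs. By dilating $g$
we find $\phi_0,\phi_1\in C_0^\infty(\rr)$ with $Q(\phi_0)<0<Q(\phi_1)$.
Consider the odd functions
\[
f_j(x)=\phi_j(x-d_j)-\phi_j(-x-d_j),\qquad j=0,1 .
\]
For large $d_j$ we have $Q(f_j)=e^{d_j}Q(\phi_j)+O(e^{-d_j})$. We may thus
choose $d_0$ and $d_1$ so that $Q(f_0)<0<Q(f_1)$ and the supports of $f_0$ and
$f_1$ are disjoint. The functions
\[
f_\theta=(1-\theta)f_0+\theta f_1,\qquad 0\le\theta\le1,
\]
are then odd, nonzero and supported in a common interval $[-a,a]$.

By \cite[Theorem 1.1]{I}, each element of $H^s(\rr)$, $s>3/2$, has a
neighborhood whose elements generate unique strong solutions on a common time
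interval, and these solutions depend continuously on the data. By compactness,
the solutions $u_\theta$ with data $f_\theta$ exist on a common interval
$[0,T_0]$ and depend continuously on $\theta$ in $C([0,T_0]:H^s(\rr))$. They
are odd by uniqueness.

Let $c_\theta$ be the coefficient in \eqref{exact} for $u_\theta$. The
solutions are uniformly bounded, so there is a fixed point $x_*$ with
$c_\theta(t)=e^{x_*}u_\theta(x_*,t)$ for all $\theta$ and all $t\in[0,T_0]$.
Hence $c_\theta(t)$ is continuous in $\theta$. By \eqref{cprime},
$c_0(t_*)<0<c_1(t_*)$ for some small $t_*>0$, and therefore
$c_\theta(t_*)=0$ for some $\theta\in(0,1)$. The odd function
$u_\theta(\cdot,t_*)$ then vanishes for large $x$, so it has compact support.
The solution $\mu u_\theta(x,\mu t)$ with $\mu=t_*/T$ has the required
properties.
\end{proof}

\begin{thebibliography}{HMPZ}

\bibitem[CG]{CG}
Cai, Y. and Gao, H.,
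\textit{On the persistence of decay properties for the $b$-family of equations},
Adv. Nonlinear Stud. {\bf 11} (2011), pp. 633--651.

\bibitem[CH]{CH}
Camassa, R. and Holm, D.,
\textit{An integrable shallow water equation with peaked solitons},
Phys. Rev. Lett. {\bf 71} (1993), pp. 1661--1664.

\bibitem[CGN]{CGN}
Capistrano-Filho, R. de A., Gonzalez Martinez, V. H., and Nascimento, A. C.,
\textit{Unique continuation for the periodic Benjamin-Bona-Mahony equation},
arXiv:2609.36204.

\bibitem[Co]{Co}
Constantin, A.,
\textit{Finite propagation speed for the Camassa-Holm equation},
J. Math. Phys. {\bf 46} (2005), 023506.

\bibitem[DP]{DP}
Degasperis, A. and Procesi, M.,
\textit{Asymptotic integrability},
in Symmetry and Perturbation Theory, World Scientific, 1999, pp. 23--37.

\bibitem[EY]{EY}
Escher, J. and Yin, Z.,
\textit{Well-posedness, blow-up phenomena, and global solutions for the
$b$-equation},
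J. Reine Angew. Math. {\bf 624} (2008), pp. 51--80.

\bibitem[F]{F}
Freire, I. L.,
\textit{Unique continuation results for abstract quasi-linear evolution
equations in Banach spaces},
arXiv:2203.10414.

\bibitem[He]{He}
Henry, D.,
\textit{Persistence properties for a family of nonlinear partial differential
equations},
Nonlinear Anal. {\bf 70} (2009), pp. 1565--1573.

\bibitem[HMPZ]{HMPZ}
Himonas, A., Misio\l ek, G., Ponce, G., and Zhou, Y.,
\textit{Persistence properties and unique continuation of solutions of the
Camassa-Holm equation},
Comm. Math. Phys. {\bf 271} (2007), pp. 511--522.

\bibitem[HS]{HS}
Holm, D. and Staley, M.,
\textit{Wave structure and nonlinear balances in a family of evolutionary PDEs},
SIAM J. Appl. Dyn. Syst. {\bf 2} (2003), pp. 323--380.

\bibitem[HLP]{HLP}
Hong, C., Linares, F., and Ponce, G.,
\textit{On special properties of solutions to Camassa-Holm equation and
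related models},
arXiv:2405.08258.

\bibitem[I]{I}
Inci, H.,
\textit{On the well-posedness of the Holm-Staley $b$-family of equations},
arXiv:1511.07235.

\bibitem[LP1]{LP1}
Linares, F. and Ponce, G.,
\textit{Unique continuation properties for solutions to the Camassa-Holm
equation and related models},
Proc. Amer. Math. Soc. {\bf 148} (2020), pp. 3871--3879.

\bibitem[LP2]{LP2}
Linares, F. and Ponce, G.,
\textit{On unique continuation for non-local dispersive models},
arXiv:2112.04443.

\bibitem[Mi]{Mi}
Misio\l ek, G.,
\textit{Classical solutions of the periodic Camassa-Holm equation},
Geom. Funct. Anal. {\bf 12} (2002), pp. 1080--1104.

\bibitem[RZ]{RZ}
Rosier, L. and Zhang, B.-Y.,
\textit{Unique continuation property and control for the Benjamin-Bona-Mahony
equation on a periodic domain},
J. Differential Equations {\bf 254} (2013), pp. 141--178.

\bibitem[Z]{Z}
Zhou, Y.,
\textit{On solutions to the Holm-Staley $b$-family of equations},
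Nonlinearity {\bf 23} (2010), pp. 369--381.

\end{thebibliography}
\end{document}
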